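# The Cyclotomic Fields of Degree Less Than Sixteen Are Norm-Euclidean

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the rings $\mathbb Z[\zeta_{28}]$ and $\mathbb Z[\zeta_{36}]$ are Euclidean for the norm, by an argument which covers all four cyclotomic fields of degree 12. It combines Poisson summation, averaged over the units, with finite sets of integers whose differences have small norm. As a corollary, every cyclotomic field of degree less than 16 is norm-Euclidean. The bound 16 is sharp.

## Introduction

A number field $K$ is called norm-Euclidean if every element of $K$ differs from some integer of $K$ by an element of absolute norm less than 1. For cyclotomic fields the question of when this happens goes back to the nineteenth century. Class number one is necessary, and by Masley and Montgomery [MM76] this leaves thirty fields $\mathbb Q(\zeta_n)$, $n\not\equiv2 \pmod 4$. Harper [Har04] showed that all thirty rings of integers are Euclidean for some function.

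Much less is known for the norm itself. Lenstra [Len75] gave a proof for $n=1,3,4,5,7,8,9,11,12,15,20$. Ojala [Oja77] added $n=16$, and Lenstra [Len78] added $n=24$. These are all the fields of degree at most 10. McKenzie [McK88] then settled $n=13$, of degree 12. On the other hand, $\mathbb Q(\zeta_{32})$, of degree 16, is not norm-Euclidean [Len79]. We know of no further case decided in the literature. A survey is given in [Lem95], and [Bay06] and [Lez14] contain later work on Euclidean minima.

The purpose of this work is to close the gap below degree 16. We show that the four fields of degree 12, with $n=13,21,28,36$, are all norm-Euclidean (theorem 1.1).

The closest earlier work is the method of Lenstra [Len77], which was developed further in [Leu85] and [Hou07]. It requires $M$ integers whose differences are units, where $M$ exceeds a constant times the square root of the discriminant. The constant comes from a packing problem. In degree 12, even a sharp bound for sphere packings would require $M>54$ for $n=28$ and $M>64$ for $n=36$. But these two fields have ideals of norm 8 and 9, so that $M\le8$ and $M\le 9$ respectively.

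We close this distance in two steps. The first replaces the sphere by the whole region where the norm is less than 1. For this we use test functions of the kind introduced by Cohn and Elkies [CE03], together with Hecke's integration over the units. Similar uses of the functional equation occur in the work of Zimmert [Zim81] on ideal classes and of Friedman [Fri89] on regulators. The requirements drop to $M>10.32$ and $M>12.08$, which still cannot be met.

The second step uses a larger set of integers, in which some differences generate small prime ideals. The resulting terms are paid for by the terms which those same ideals contribute to the Poisson formula. Finite configurations have been used to sharpen linear programming bounds in other problems, for instance in [OV10].

Chapter 1 states the results and derives the criterion from the properties of two explicit polynomials. Chapter 2 estimates the integral transform which arises from the units. Chapter 3 uses the estimate to establish the required properties of the polynomials. Chapter 4 constructs the sets of integers and treats the fields in turn. The calculations consist of arithmetic with polynomials, a few norms, and values of elementary functions. No search is involved.

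# Chapter 1. A Criterion for Euclid's Algorithm

Section 1.1 states the main theorem. Section 1.2 introduces the two polynomials and states their properties as theorem 1.2. The proof of that theorem occupies chapters 2 and 3 and involves no number theory. Section 1.3 deduces the criterion.

## 1.1. The Main Theorem

**Theorem 1.1.** *The ring $\mathbb Z[\zeta_n]$ is Euclidean for the norm if $n=13$, $21$, $28$ or $36$.*

**Corollary.** *Every cyclotomic field of degree less than 16 is norm-Euclidean, and 16 cannot be replaced by a larger number.*

*Proof.* Degrees at most 10 are covered by [Len75], [Oja77] and [Len78]. Theorem 1.1 lists all the fields of degree 12, and the degrees 11, 13, 14, 15 do not occur. The last claim follows from the example $\mathbb Q(\zeta_{32})$ of [Len79]. ∎

From now on $K$ is one of these four fields, $\mathcal O$ is its ring of integers and $N$ is the norm. We write $d$ for the discriminant, $R$ for the regulator and $w$ for the number of roots of unity. We embed $K$ in $\mathbb C^6$, so that $N(z)=\prod|z_v|^2$ and $\mathcal O$ is a lattice of covolume $\sqrt d/64$. The different is principal, and we fix a generator $\delta$.

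## 1.2. Two Polynomials

For a polynomial $P$, define $\hat P$ by extending linearly the rule

$$Y^k\longmapsto\sum_{j=0}^k(-1)^j\binom kj\frac{(k+5)!}{(j+5)!}\,Y^j. \tag{1.1}$$

Differentiating the Fourier transform of a Gaussian with respect to its parameter shows the following. On $\mathbb C^6=\mathbb R^{12}$, the transform of $P(c|z|^2)e^{-c|z|^2}$ is

$$(\pi/c)^6\,\hat P(\pi^2|\xi|^2/c)\,e^{-\pi^2|\xi|^2/c}. \tag{1.2}$$

In particular (1.1) is an involution. We put $H=(Y-16)^2(Y-25)^2$ and

$$p=Hq+r,\qquad \hat p=Hq^*, \tag{1.3}$$

where

$$\begin{aligned}
q&=-100Y^7+353Y^6-5207Y^5+21930Y^4+106245Y^3\\
&\qquad+1207567Y^2+4095074Y+9251772,\\
r&=-103516Y^3-4756300Y^2+53097344Y-557180336,\\
q^*&=100Y^7-847Y^6+1749Y^5-48506Y^4+989Y^3\\
&\qquad+947531Y^2+8241850Y+8428000.
\end{aligned}$$

That (1.1) interchanges $p$ and $\hat p$ is an exact identity, which is verified by expansion. We note that

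$$p(0)=1479726339664,\qquad \hat p(0)=1348480000000.$$

Consider the hyperplane $l_1+\dots+l_6=0$ with the measure $dl=dl_1\cdots dl_5$. For $y>0$ define

$$\mathcal AP(y)=\int P(Y)e^{-Y}\,dl,\qquad\text{where } Y=\frac y6\sum_{v=1}^6e^{l_v}. \tag{1.4}$$

We will compare this with the elementary mean

$$E_\theta P(y)=\frac1{\Gamma(5/2)}\int_0^\infty P(y+\theta G)\,G^{3/2}e^{-G}\,dG=\sum_j\frac{(5/2)_j}{j!}\,\theta^jP^{(j)}(y). \tag{1.5}$$

Here $(a)_j=a(a+1)\cdots(a+j-1)$. Throughout we write

$$C=36(2\pi)^{5/2}=3562.4\ldots,\qquad \theta(y)=\frac y{y+0.585}.$$

**Theorem 1.2.** a) *For $y\ge5.41$ we have $\mathcal Ap(y)\le0$.*

b) *For $y\ge2.3$ we have $\mathcal A\hat p(y)\ge Cy^{-5/2}e^{-y}J(y)$, where, with $\theta=\theta(y)$,*

$$J(y)=\theta^{5/2}E_\theta\hat p(y)-414\cdot10^9\Bigl(\frac1{240y}+\frac{35}{32y^2}\Bigr). \tag{1.6}$$

c) *For $y\ge2.3$ we have $\mathcal A\hat p(y)\ge0$.*

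## 1.3. The Criterion

Put $c=5.41/6$ and

$$\sigma=\frac{24\pi^2}{c\,d^{1/6}},\qquad M^*=\sqrt d\,\Bigl(\frac c{2\pi}\Bigr)^6\frac{p(0)}{\hat p(0)}<\frac{\sqrt d}{104300}.$$

| $n$ | $d$ | $\sigma$ | $M^*$ is less than |
|---|---|---|---|
| 13 | $13^{11}$ | 2.3836 | 12.84 |
| 21 | $3^6\,7^{10}$ | 3.4186 | 4.36 |
| 28 | $2^{12}\,7^{10}$ | 2.5639 | 10.32 |
| 36 | $2^{12}\,3^{18}$ | 2.4324 | 12.08 |

*Table 1.1. Constants of the four fields*

Let $i_k$ be the number of principal ideals of norm $k\ge1$. We define the weights

$$W_k=i_k\,\frac wR\,\frac{\mathcal A\hat p(\sigma k^{1/6})}{\hat p(0)}. \tag{1.7}$$

Since $\sigma>2.3$, they are non-negative by theorem 1.2c.

Suppose that $K$ is not norm-Euclidean. Choose $x\in K$ with $N(x+a)\ge1$ for all $a\in\mathcal O$. Let $X$ be the set of all $ux+a$, where $u$ is a unit and $a\in\mathcal O$. Then $X$ is a finite union of cosets of $\mathcal O$, it is stable under the units, and all its elements have norm at least 1. For $b\in\mathcal O$ put

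$$\mu(b)=\frac1{|X/\mathcal O|}\sum_{z\in X/\mathcal O}\chi(bz),\qquad \chi(z)=e^{2\pi i\,\mathrm{Tr}(z/\delta)}.$$

This number depends only on the ideal $(b)$, and it is real because $X=-X$. Let $\mu_k$ be its mean over the principal ideals of norm $k$. If there are none, put $\mu_k=0$.

**Lemma 1.1.** *We have*

$$1+\sum_kW_k\mu_k\le0\qquad\text{and}\qquad 1+\sum_kW_k\le M^*.$$

*Proof.* Let $g(z)=p(c|z|^2)e^{-c|z|^2}$. For $l$ in the hyperplane, let $\tau$ be the map which multiplies each $z_v$ by $e^{l_v/2}$. The lattice dual to $\mathcal O$ consists of the vectors $2\bar b/\bar\delta$ with $b\in\mathcal O$. Poisson summation gives

$$\frac1{|X/\mathcal O|}\sum_{z\in X}g(\tau z)=\frac{64}{\sqrt d}\sum_{b\in\mathcal O}\mu(b)\,\hat g(2\tau^{-1}\bar b/\bar\delta). \tag{1.8}$$

Both sides are periodic in $l$ under the lattice of the vectors $(\log|u_v|^2)$, where $u$ is a unit. We integrate over a fundamental domain, which has volume $R$. All sums converge absolutely and locally uniformly. The terms belonging to one non-zero orbit of the unit group combine to $w$ times an integral over the whole hyperplane.

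On the left these integrals are $\mathcal Ap\bigl(5.41\,N(z)^{1/6}\bigr)$, which are at most 0 by theorem 1.2a. On the right, by (1.2), the term $b=0$ gives $R(\pi/c)^6\hat p(0)$. The ideal $(b)$ gives $w(\pi/c)^6\mu(b)\,\mathcal A\hat p\bigl(\sigma N(b)^{1/6}\bigr)$. This proves the first inequality.

For the second we replace $X$ by $\mathcal O$ and $\mu$ by 1. Non-zero integers have norm at least 1. Hence the integral of the left side of (1.8) is now at most $R\,p(0)$. ∎

Let $\Omega\subset\mathcal O$ be a set of $m$ elements. Define $A_k$ by the condition that exactly $mA_k$ ordered pairs from $\Omega$ have a difference of norm $k$. Thus $\sum_{k\ge1} A_k=m-1$. We call $\Omega$ *admissible* if, whenever $A_k\ne0$, all ideals of norm $k$ are conjugate under the Galois group.

**Theorem 1.3.** *Suppose that $\mathcal O$ contains $M\ge2$ elements whose differences are units. Let $\Omega$ be an admissible set of $m$ elements, and let $\kappa\ge0$ satisfy $\kappa A_k\le W_k$ for all $k\ge1$. If*

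$$M+\kappa(m-M)>M^*,$$

*then $K$ is norm-Euclidean. In particular this holds if $M>M^*$.*

*Proof.* Suppose not, and define $\mu$ as above. For any integers $b_1,\dots,b_s$, the sum $\sum_{i,j}\mu(b_i-b_j)$ is the mean of $\bigl|\sum_i\chi(b_iz)\bigr|^2$. It is therefore non-negative.

We apply this first to the $M$ given elements, multiplied by any $b\ne0$. This gives $1+(M-1)\mu(b)\ge0$. Hence

$$\nu_k:=1+(M-1)\mu_k\ge0.$$

Next we apply it to every Galois conjugate of $\Omega$ and take the mean. Since $\Omega$ is admissible, the result is $1+\sum A_k\mu_k\ge0$. It follows that

$$\sum A_k\nu_k\ge(m-1)-(M-1)=m-M.$$

Similarly lemma 1.1 gives $\sum W_k\nu_k\le M^*-M$. Therefore

$$\kappa(m-M)\le\sum\kappa A_k\nu_k\le\sum W_k\nu_k\le M^*-M,$$

contrary to the assumption. The last claim is the case $\kappa=0$. ∎

# Chapter 2. The Integral Transform

This chapter shows that $\mathcal AP$ is closely approximated by the mean (1.5). Section 2.1 reduces (1.4) to a single integral. Section 2.2 bounds its kernel from both sides.

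## 2.1. Reduction to One Variable

Put $a_j=j/6$ for $j=1,\dots,5$, and

$$h(u)=\log\frac u{1-e^{-u}}=\frac u2-\log\frac{\sinh(u/2)}{u/2}.$$

The product expansion of $\sinh$ gives

$$\frac u2-\frac{u^2}{24}\le h(u)\le\frac u2. \tag{2.1}$$

Let $\langle\ \rangle$ denote the mean over the simplex $x_j\ge0$, $x_1+\dots+x_5=1$, with density proportional to $\prod x_j^{a_j-1}$. For $\lambda>0$ and $t=e^\lambda-1$ we define

$$\psi(\lambda)=\Bigl\langle\exp\sum_j(1-a_j)\,h(6\lambda x_j)\Bigr\rangle,\qquad \varphi(t)=(\lambda/t)^{3/2}e^{-\lambda}\psi(\lambda).$$

**Lemma 2.1.** *For every polynomial $P$,*

$$\mathcal AP(y)=\frac{Cy^{-5/2}e^{-y}}{\Gamma(5/2)}\int_0^\infty P(y+G)\,\varphi(G/y)\,G^{3/2}e^{-G}\,dG.$$

*Proof.* Put $\lambda=\log\bigl(\frac16\sum e^{l_v}\bigr)$, so that $\lambda\ge0$. In the sixfold Euler integral for $\Gamma(s)^6$ we write the variables as $\varrho e^{l_v}$ and integrate over $\varrho$. Together with Gauss's multiplication formula this gives

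$$\int e^{-6s\lambda}\,dl=\frac{6^{6s-1}\Gamma(s)^6}{\Gamma(6s)}=\frac{(2\pi)^{5/2}}{\sqrt6}\prod_{j=1}^5\frac{\Gamma(s)}{\Gamma(s+a_j)}. \tag{2.2}$$

The $j$-th factor is the Laplace transform of $(1-e^{-v})^{a_j-1}/\Gamma(a_j)$. The convolution of these five functions is $v^{3/2}\psi(v/6)/\Gamma(5/2)$. Hence the image of $dl$ under $\lambda$ is the measure $C\lambda^{3/2}\psi(\lambda)\,d\lambda/\Gamma(5/2)$. It remains to substitute $ye^\lambda=y+G$ in (1.4). ∎

## 2.2. Bounds for the Kernel

**Theorem 2.1.** *For all $t>0$,*

$$e^{-0.585t}\le\varphi(t)\le e^{-7t/12+t^2/8}.$$

*Proof.* Since $\log(\lambda/t)=h(\lambda)-\lambda$, the bounds (2.1) give

$$-\tfrac74\lambda-\tfrac1{16}\lambda^2\le\log\varphi(t)-\log\psi(\lambda)\le-\tfrac74\lambda. \tag{2.3}$$

We begin with the lower bound. Dirichlet's integral gives $\langle x_j\rangle=\frac25a_j$ and $\langle x_j^2\rangle=\frac4{35}a_j(a_j+1)$. Moreover $\sum a_j(1-a_j)=\frac{35}{36}$ and $\sum a_j(1-a_j^2)=\frac{35}{24}$. Jensen's inequality and (2.1) therefore yield $\log\psi\ge\frac76\lambda-\frac14\lambda^2$. Using (2.3) and $t\ge\lambda+\lambda^2/2+\lambda^3/6$, we find

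$$\log\varphi+0.585t\ge\lambda\bigl(\tfrac1{600}-0.02\lambda+0.0975\lambda^2\bigr).$$

The quadratic has negative discriminant, so this is positive.

For the upper bound, let $L(s)$ be the Laplace transform of $\rho(\lambda)=\lambda^{3/2}\psi(\lambda)$. By (2.2) and the usual integral for $\Gamma'/\Gamma$, the function $-L'/L$ is the Laplace transform of

$$f(u)=\sum_{j=1}^5\frac{1-e^{-ju}}{1-e^{-6u}}=\frac52+3\coth3u-\frac12\coth\frac u2.$$

The function $x/3+1/x-\coth x$ is non-negative and increasing for $x>0$. It follows that

$$f_1(u)=\frac{\frac52+\frac{35}{12}u-f(u)}u$$

is non-negative, and it is also bounded. Now put

$$\psi_+(\lambda)=\sum_{k\ge0}\frac{(35\lambda/12)^k}{k!\,(5/2)_k}.$$

The Laplace transform of $\rho_+=\lambda^{3/2}\psi_+$ is $L_+(s)=\Gamma(5/2)s^{-5/2}e^{35/(12s)}$, and $L_+/L\to1$ as $s\to\infty$. A comparison of derivatives shows that $\log(L_+/L)$ is the Laplace transform of $f_1$. In terms of convolution powers this says

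$$\rho_+=\rho+\sum_{k\ge1}\frac{\rho*f_1^{*k}}{k!}.$$

Hence $\psi\le\psi_+$.

We have $\psi_+=\prod_k\bigl(1+35\lambda/(3j_k^2)\bigr)$, where the $j_k$ are the positive zeros of the Bessel function $J_{3/2}$. As $\log(1+x)\le x-x^2/2+x^3/3$, the function $\log\psi_+$ is bounded above by its cubic Taylor polynomial. Thus

$$\log\psi\le\tfrac76\lambda-\tfrac7{36}\lambda^2+\tfrac{49}{729}\lambda^3.$$

With (2.3) we obtain

$$\begin{aligned}
\log\varphi+\tfrac7{12}t-\tfrac18t^2&\le\tfrac7{12}(t-\lambda)-\tfrac18t^2-\tfrac7{36}\lambda^2+\tfrac{49}{729}\lambda^3\\
&\le-\lambda^2\bigl(\tfrac1{36}-0.04\lambda+\tfrac7{144}\lambda^2\bigr).
\end{aligned}$$

In the last step we expanded in powers of $\lambda$ and dropped the terms of degree at least 5, which are negative. Again the quadratic has negative discriminant. ∎

*Remark.* The quotient of the two bounds is $e^{\varepsilon(t)}$, where

$$\varepsilon(t)=\frac t{600}+\frac{t^2}8.$$

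If $\varphi$ is replaced by its lower bound in lemma 2.1, the right side becomes $Cy^{-5/2}e^{-y}\theta^{5/2}E_\theta P(y)$ with $\theta=\theta(y)$.

# Chapter 3. The Proof of Theorem 1.2

Both sections use the same device. We replace $\varphi$ by its lower bound, and estimate the error on the interval where the polynomial has the unfavourable sign.

## 3.1. The Sign of $\mathcal Ap$

The cubic $r$ is negative for $Y\ge0$, since its leading term is not positive and its quadratic part is negative definite. Division by $7.8-Y$ gives exactly

$$q=(7.8-Y)\,q_1-240878.314368,$$

where

$$\begin{aligned}q_1={}&100Y^6+427Y^5+8537.6Y^4+44663.28Y^3\\&+242128.584Y^2+681035.9552Y+1217006.45056.\end{aligned}$$

For $Y\ge0$ we therefore have $p\le p_1:=(7.8-Y)Hq_1$, and $Hq_1\ge0$. Put $y_0=5.41$ and $\theta_0=\theta(y_0)$. Formula (1.5) gives

$$E_{\theta_0}p(y_0)\approx-3.53\cdot10^{10},\qquad E_{\theta_0}p_1(y_0)\approx-2.94\cdot10^{10}. \tag{3.1}$$

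Define $p_2(Y)=p_1(Y)e^{\varepsilon(Y/y_0-1)}$ for $y_0\le Y\le7.8$, and $p_2(Y)=p_1(Y)$ for $Y>7.8$. Since $\varepsilon$ is increasing, theorem 2.1 shows that

$$p(Y)\,\varphi(Y/y-1)\le p_2(Y)\,e^{-0.585(Y/y-1)}\qquad\text{for }Y>y\ge y_0.$$

By lemma 2.1 it suffices to prove that

$$\int_{y_0}^\infty p_2(Y)k_y(Y)\,dY\le0,\qquad k_y(Y)=\max(Y-y,0)^{3/2}e^{-(1+0.585/y)Y}. \tag{3.2}$$

The quotient $k_y/k_{y_0}$ is a non-decreasing function of $Y>y_0$. The function $p_2$ is non-negative up to $7.8$ and non-positive afterwards. Hence

$$\int p_2k_y\le\frac{k_y(7.8)}{k_{y_0}(7.8)}\int p_2k_{y_0}.$$

So we need only consider $y=y_0$. There (3.2) says that the mean (1.5) of $p_2$, with $\theta=\theta_0$, is not positive.

On $[5.41,7.8]$ the polynomial $H$ decreases and $q_1$ increases. Both $H(5.41)q_1(6.9)$ and $H(6.9)q_1(7.8)$ are less than $3\cdot10^{12}$. Hence $Hq_1<3\cdot10^{12}$ on the whole interval.

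Write $Y=y_0+G$ with $0\le G\le2.39$. Then $\varepsilon(G/y_0)<0.0252$, so that $e^\varepsilon-1\le1.013\,\varepsilon$. Furthermore $(2.39-G)G<1.43$ and $(2.39-G)G^2<2.023$. Therefore

$$p_2-p_1<3\cdot10^{12}\cdot1.013\,\Bigl(\frac{1.43}{600y_0}+\frac{2.023}{8y_0^2}\Bigr)<2.8\cdot10^{10}.$$

Together with (3.1) this proves (3.2), and hence theorem 1.2a.

## 3.2. The Sign of $\mathcal A\hat p$

**Lemma 3.1.** *We have $\hat p\ge1100\cdot10^9$ on $[2.3,6]$, $\hat p\ge-414\cdot10^9$ on $[6,9.7]$, and $\hat p\ge0$ on $[9.7,\infty)$.*

*Proof.* The second derivative of $q^*$ is

$$Y^4(4200Y-25410)+Y^2(34980Y-582072)+5934Y+1895062.$$

On $[2.3,6]$ this is at most $-372192\cdot2.3^2+1930666$, which is negative. At both endpoints $q^*>3.1\cdot10^7$, and $H\ge36100$ on the interval. This proves the first claim.

Now put $u=Y-8.5$. We have exactly $q^*=u^2Q-b_1u-b_0$, with $b_0=26918634.546875$, $b_1=10427678.5625$ and

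$$Q=100Y^5+853Y^4+9025Y^3+43289.75Y^2+84858.5Y-737558.9375.$$

For $Y\ge6$ the polynomial $Q$ is positive and increasing. For $Y\ge9.7$ we have $u\ge1.2$ and $Q>2.85\cdot10^7$, which gives $q^*>0$.

On $[6,9.7]$ we have $-q^*\le b_0e^{b_1u/b_0}$. Since $\log H$ is concave there, we also have $H\le123.75^2e^{-64u/165}$. The numbers $b_1/b_0$ and $64/165$ differ by less than $0.0006$. Hence

$$-\hat p\le123.75^2\,b_0\,e^{0.0015}<414\cdot10^9.\qquad∎$$

*Proof of theorem 1.2b.* Let $y\ge2.3$. Where $\hat p(y+G)\ge0$, replacing $\varphi$ by its lower bound does not increase the integrand of lemma 2.1. Where $\hat p(y+G)<0$, we have $t=G/y<14/3$. The upper bound of theorem 2.1 is then at most 1, so that $\varphi(t)-e^{-0.585t}\le\varepsilon(t)$. The claim now follows from lemma 3.1 and

$$\frac1{\Gamma(5/2)}\int_0^\infty\varepsilon(G/y)\,G^{3/2}e^{-G}\,dG=\frac1{240y}+\frac{35}{32y^2}.\qquad∎$$

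*Proof of theorem 1.2c.* For $y\ge9.7$ the integrand of lemma 2.1 is non-negative. For the remaining $y$ we show that $J(y)>0$, working in units of $10^9$. The term subtracted in (1.6) decreases with $y$. At $y=2.3$, $4.29$ and $6$ it is less than $87$, $25.1$ and $12.9$ respectively. Note that $\theta(4.29)=0.88$.

Case 1: $2.3\le y\le4.29$. Here $y+\theta G\le6$ whenever $G\le1.94$. This range carries more than $0.43$ of the probability measure in (1.5). By lemma 3.1,

$$E_\theta\hat p(y)\ge0.43\cdot1100-0.57\cdot414>237.$$

Since $\theta^{5/2}>0.56$, we obtain $J(y)>132-87>0$.

Case 2: $4.29\le y\le9.7$. Put $S=E_{0.88}\hat p$. Formula (1.5) gives, with coefficients rounded to the digits shown,

$$\begin{aligned}S(6.5+u)={}&18.53-2.68u+214.6u^2-1.48u^3-7.07u^4-0.170u^5+0.093u^6\\&+0.0057u^7-4.2\cdot10^{-4}u^8-4.1\cdot10^{-5}u^9+5\cdot10^{-7}u^{10}+10^{-7}u^{11}.\end{aligned}$$

For $|u|\le3.2$ the terms of degree at least 3 have total absolute value at most $96u^2$. Hence

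$$S(6.5+u)\ge18.5-2.7|u|+118u^2\ge18.3+108u^2. \tag{3.3}$$

Together with lemma 3.1 this shows that $S\ge0$ on $[4.29,\infty)$.

The function $g_\theta=G^{3/2}e^{-G/\theta}/\Gamma(5/2)$ has Laplace transform $(s+1/\theta)^{-5/2}$. For $\theta\ge0.88$ we expand this by the binomial series in powers of $(s+1/0.88)^{-1}$. All coefficients are non-negative, so $g_\theta=g_{0.88}+g_{0.88}*g$ for a non-negative function $g$. Since $S\ge0$ on $[y,\infty)$, it follows that

$$\theta^{5/2}E_\theta\hat p(y)\ge0.88^{5/2}S(y)\ge0.726\,S(y).$$

By (3.3) the right side exceeds $32$ for $y\le6$, and it exceeds $13.2$ for $y\ge6$. In both ranges $J(y)>0$. ∎

# Chapter 4. The Four Fields

We now apply theorem 1.3. Section 4.1 treats the two fields for which unit differences suffice. Section 4.2 estimates the weights for the other two, and sections 4.3 and 4.4 construct their sets $\Omega$.

We use two standard facts about a root of unity $\xi\neq1$. If the order of $\xi$ is not a prime power, then $1-\xi$ is a unit. If the order is a prime $\ell$, then the $\ell$ integers $(\xi^a-1)/(\xi-1)$ have unit differences.

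## 4.1. $n=13$ and $n=21$

The second fact gives $M=13$ and $M=7$ respectively. By table 1.1 we have $M>M^*$ in both cases.

## 4.2. The Weights

Let $n=28$ or $36$, so that $w=n$. Consider the group generated by the units $1-\zeta_n^j$ with $j$ prime to $n$. By the group determinant, its regulator is

$$\frac{2^5}6\prod_{\chi}\Bigl|\sum_{0<j<n/2}\chi(j)\log\bigl(2\sin\tfrac{\pi j}n\bigr)\Bigr|,$$

where $\chi$ runs over the five non-trivial even Dirichlet characters modulo $n$. We collect the characters of orders 2, 3 and 6. The value is approximately $\frac{16}3\cdot2.7686\cdot1.5764\cdot5.2950$ for $n=28$, and $\frac{16}3\cdot1.3170\cdot2.5479\cdot9.0993$ for $n=36$. It is an integer multiple of $R$. Hence

$$R<123.3\quad(n=28),\qquad R<162.9\quad(n=36).$$

Table 4.1 now follows from (1.5), theorem 1.2b and (1.7). In it $y=\sigma k^{1/6}$ and $\theta=\theta(y)$. The last three columns are lower bounds.

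| $n$ | $k$ | $i_k$ | $y$ | $\theta$ | $E_\theta\hat p(y)/10^9$ | $J(y)/10^9$ | $W_k$ |
|---|---|---|---|---|---|---|---|
| 28 | 1 | 1 | 2.5639 | 0.8142 | 2250 | 1275 | 5.5 |
| 28 | 8 | 2 | 3.6260 | 0.8611 | 1450 | 962 | 1.2 |
| 28 | 29 | 12 | 4.4941 | 0.8848 | 785 | 554 | 1.03 |
| 36 | 1 | 1 | 2.4324 | 0.8061 | 2340 | 1286 | 7.1 |
| 36 | 9 | 1 | 3.5082 | 0.8571 | 1540 | 1009 | 0.76 |
| 36 | 37 | 12 | 4.4403 | 0.8836 | 820 | 577 | 1.14 |

*Table 4.1. Weights of the small ideals*

In each row with $k>1$, the ideals of norm $k$ are exactly the primes above one rational prime. They are therefore conjugate. They are also principal, since elements of these norms appear below.

## 4.3. $n=28$

Let $\eta$ be a primitive seventh root of unity. Put $c_a=(\eta^a-1)/(\eta-1)$ for $a\in\mathbb Z/7\mathbb Z$. These elements give $M=7$. We take

$$\Omega=\{\,c_a+ic_b\ :\ b-a\in\{1,2,4\}\,\}.$$

**Lemma 4.1.** *This set has $m=21$, $A_1=12$ and $A_8=A_{29}=4$.*

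*Proof.* We divide the pairs $(a,b)$ into three classes according to $k=b-a$. Within a class the differences are $(c_a-c_{a'})(1+i\eta^k)$, which are units.

The map $(a,b)\mapsto(a+1,b+1)$ multiplies all differences by $\eta$, and it is transitive on each class. The map $(a,b)\mapsto(2a,2b)$ changes the differences by an automorphism and a unit, and it permutes the classes cyclically. So it suffices to compare $(0,1)$ with the pairs $(a,a+2)$.

These differences are $c_a+i\eta c_{a+1}$. The norm of such an element is the norm of $c_a^2+\eta^2c_{a+1}^2$ from $\mathbb Q(\eta)$ to $\mathbb Q$. For $a=0,1,\dots,6$ the values are

$$1,\ 29,\ 8,\ 1,\ 8,\ 29,\ 1.$$

Thus every element has 6 unit differences within its own class. With each of the other two classes it has 3 differences of norm 1, 2 of norm 8 and 2 of norm 29. ∎

The set is admissible, and by table 4.1 we may take $\kappa=1/4$. Then

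$$M+\kappa(m-M)=10.5>10.32>M^*.$$

Hence $\mathbb Q(\zeta_{28})$ is norm-Euclidean.

## 4.4. $n=36$

The real subfield $K^+$ contains $\sqrt3$ and the roots $\alpha_0,\alpha_1,\alpha_2$ of $X^3-3X+1$. Each root $\alpha$ is a unit. So is $\alpha\pm\sqrt3$, because $\alpha^2-3=-1/\alpha$.

Let $\alpha,\alpha',\alpha''$ be the roots in any order. Then $\alpha^2+\alpha\alpha'+\alpha'^2=3$. The six numbers $s=(\alpha-\alpha')/\sqrt3$ are the roots of the irreducible polynomial $X^6-6X^4+9X^2-3$. This polynomial takes the value $-3$ at 0, and the value 1 at $\pm1$ and $\pm2$. Hence $N(s)=9$, while $s\pm1$ and $s\pm2$ are units.

Let $\omega$ be a primitive cube root of unity, so that $(1-\omega)/\sqrt3$ is a root of unity. The five units

$$\alpha_0,\quad\alpha_1,\quad\alpha_2,\quad\alpha_0+\sqrt3,\quad\alpha_1-\sqrt3 \tag{4.1}$$

are congruent modulo $\sqrt3$. We let $\Omega$ consist of the integers $(\beta\omega^j-\alpha_0)/\sqrt3$, where $\beta$ runs through (4.1) and $j=0,1,2$.

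**Lemma 4.2.** *This set has $m=15$, $A_1=11.2$, $A_9=1.2$ and $A_{37}=1.6$. It contains nine elements whose differences are units.*

*Proof.* The three elements with a given $\beta$ have unit differences. Now let $\beta\ne\beta'$. Up to roots of unity, the nine differences between the two triples are the numbers $(\beta-\omega^j\beta')/\sqrt3$, each taken three times. For $j=1,2$ the norm of this number equals the norm from $K^+$ to $\mathbb Q$ of $(\beta^2+\beta\beta'+\beta'^2)/3$. With $s'=(\alpha-\alpha'')/\sqrt3$, the ten pairs from (4.1) are as follows.

| $\beta,\ \beta'$ | pairs | $(\beta-\beta')/\sqrt3$ | $(\beta^2+\beta\beta'+\beta'^2)/3$ | norms for $j=0,1,2$ |
|---|---|---|---|---|
| $\alpha,\ \alpha'$ | 3 | $s$ | $1$ | 9, 1, 1 |
| $\alpha\pm\sqrt3,\ \alpha$ | 2 | $\pm1$ | $\alpha^2\pm\sqrt3\,\alpha+1$ | 1, 37, 37 |
| $\alpha\pm\sqrt3,\ \alpha'$ | 4 | $s\pm1$ | $2\pm s'$ | 1, 1, 1 |
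| $\alpha+\sqrt3,\ \alpha'-\sqrt3$ | 1 | $s+2$ | $s+2$ | 1, 1, 1 |

*Table 4.2. Differences in the case $n=36$*

In the second row we used $\prod_i(\alpha_i^4-\alpha_i^2+1)=37$. Of the 105 unordered pairs from $\Omega$, we find that 84 have a difference of norm 1, 9 of norm 9, and 12 of norm 37. This gives the $A_k$.

The last three units in (4.1) give rise only to pairs from the last two rows. They yield the nine elements. ∎

Thus $M=9$. The set is admissible, and by table 4.1 we may take $\kappa=0.55$. Then

$$M+\kappa(m-M)=12.3>12.08>M^*.$$

Hence $\mathbb Q(\zeta_{36})$ is norm-Euclidean. This completes the proof of theorem 1.1. ∎

## 4.5. Conclusions

Seventeen of the thirty cyclotomic fields of class number one are thus norm-Euclidean, and $\mathbb Q(\zeta_{32})$ is a counterexample of least degree. The present work does not decide the twelve cases

$$n=17,\ 19,\ 25,\ 27,\ 33,\ 35,\ 40,\ 44,\ 45,\ 48,\ 60,\ 84.$$

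The argument of section 1.3 is not tied to degree 12. Each further degree, however, needs its own pair of polynomials, and each field needs its own sets of integers.
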